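# A short proof of the asymptotic normality of extreme U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** An extreme U-statistic averages a function of the $q$ largest observations in a block over all blocks of size $m$ in a sample of size $n$. Oorschot, Segers and Zhou proved that it is asymptotically normal when that function is location-scale invariant. We give a short proof of their theorem, based on two applications of the Cauchy–Schwarz inequality. The first recovers a known bound on the distance to the Hájek projection. The second shows that the rescaled projected kernel converges in $L^2(0,\infty)$, which gives the asymptotic variance and Lindeberg's condition together. In place of moments of all orders and growth restrictions on $m$, the proof needs only a second moment, $m\to\infty$ and $m/n\to0$.

**Keywords:** U-statistic, Generalized Pareto distribution, Hájek projection, scale mixture.

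## 1. Introduction

Take an i.i.d. sample $X_1,\dots,X_n$ with distribution function $F$. Fix an integer $q\ge3$ and a measurable real function $K$ on $\{x\in\mathbb R^q:x_1\ge\dots\ge x_q\}$. For $m\ge q$, put
$$K_m(x_1,\dots,x_m)=K(x_{m:m},\dots,x_{m-q+1:m}),$$
where $x_{1:m}\le\dots\le x_{m:m}$ are the ordered arguments. Averaging over the blocks $X_I=(X_i)_{i\in I}$, with $I\subset[n]=\{1,\dots,n\}$, gives
$$U_n^m=\binom nm^{-1}\sum_{I\subset[n],\,|I|=m}K_m(X_I).\tag{1.1}$$
This is an *extreme U-statistic* when both $m=m_n$ and $k=n/m$ tend to infinity. It is used for inference on the extreme value index $\gamma\in\mathbb R$ when $F$ lies in a domain of attraction (DoA), meaning that for suitable $a_n>0$ and $b_n$,
$$F^n(a_nx+b_n)\to\exp\{-(1+\gamma x)^{-1/\gamma}\},\qquad 1+\gamma x>0.\tag{1.2}$$

For location-scale invariant $K$, consistency of $U_n^m$ goes back to Segers [7]. Asymptotic normality is the main result of Oorschot, Segers and Zhou [5, Theorem 3.1]. A coupling reduces that result to the case of a Generalized Pareto (GP) sample, where the proof in [5] has two parts. The first [5, Appendix B] compares the variance of $U_n^m$ with that of its Hájek projection, through eleven lemmas on overlapping blocks and hypergeometric tails. The second [5, Appendix C] treats the projection itself. Its limiting variance is found by a Skorokhod construction, a change of measure and an explicit integrable majorant. Its normality follows from a separate Lyapunov argument with moments of high order.

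The first part can be shortened with a known tool. In a study of a subsampled Hill estimator, Wager [9, Lemma 3.2] deduced from the ANOVA decomposition of Efron and Stein [3] that a U-statistic whose kernel has bounded variance lies within $O(1/k)$ of its projection in $L^2$. General central limit theorems for kernels of growing degree are given in [2, 6]. They standardize by the variance of the projection and do not identify its limit. The shortest proof we can assemble from earlier work therefore combines Wager's lemma with Appendices A and C of [5].

Our contribution is to replace the second part as well. We start from a representation found in [5, Appendix C], which exhibits the projected kernel as a scale mixture of one fixed function. Only the mixing density depends on $m$, and the mixture is linear in it. One inequality turns $L^1$ convergence of these densities into $L^2$ convergence of the mixtures. No pointwise limit of the projected kernel, change of measure, majorant or higher moment is needed. We also prove Wager's bound in a few lines, so that the argument relies on textbook probability alone.

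Section 2 treats GP samples and Section 3 deduces the main result, Theorem 3.1. Section 4 contains a discussion. The supporting proofs are in Appendices A–C. Appendix D, which the main result does not use, gives a shorter derivation of the bias formula of [5] for $q=3$.

## 2. Asymptotic theory: GP samples

### 2.1. Conditions and theorem

For $y>0$, let $h_\gamma(y)=\int_1^y s^{\gamma-1}\,ds$. Throughout, $V_1,V_2,\dots$ are independent and uniform on $(0,1)$, and
$$Z_i=h_\gamma(1/V_i).$$
The $Z_i$ are then independent $\mathrm{GP}(\gamma)$ variables. We write $U_{n,Z}^m$ for the statistic (1.1) computed from $Z_1,\dots,Z_n$.

**Condition 1.** We have $K(ax_1+b,\dots,ax_q+b)=K(x_1,\dots,x_q)$ for all $a>0$ and $b\in\mathbb R$. The variable $K_q(Z_1,\dots,Z_{q-1},0)$ has finite mean $\theta$ and finite variance $\tau^2$.

**Condition 2.** As $n\to\infty$, both $m\to\infty$ and $k=n/m\to\infty$.

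These are weaker than Conditions 1 and 2 of [5], which require moments of all orders, $m=o(n^{1-\epsilon})$ and $\ln n=o(m^{1-\delta})$ for some $\epsilon,\delta>0$.

Let $\overline K_m=K_m-\theta$. Let $S_q$ be independent of the $Z_i$, with the Erlang density $p(t)=t^{q-1}e^{-t}/(q-1)!$ on $(0,\infty)$. The asymptotic variance in [5] is
$$\sigma_K^2(\gamma)=\int_0^\infty f(x)^2\,dx,\qquad f(x)=\mathbb E\big[\overline K_{q+1}\big(Z_1,\dots,Z_{q-1},0,h_\gamma(S_q/x)\big)\big].\tag{2.1}$$
A normal law with variance zero is understood as a point mass.

**Theorem 2.1.** *Under Conditions 1 and 2, $\sigma_K^2(\gamma)$ is finite and*
$$\sqrt k\,\big(U_{n,Z}^m-\theta\big)\xrightarrow{d}N\big(0,\sigma_K^2(\gamma)\big),\qquad n\to\infty.$$

### 2.2. Two propositions and the proof of Theorem 2.1

The Hájek projection of a square-integrable function $\mathcal U$ of $V_1,\dots,V_n$ is
$$\hat{\mathcal U}=\sum_{j=1}^n\big(\mathbb E[\mathcal U\mid V_j]-\mathbb E\,\mathcal U\big).$$
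The first bound below is Hoeffding's [4], and the second is an explicit form of [9, Lemma 3.2].

**Proposition 2.2.** *Let $G$ be a symmetric function of $m$ arguments with $v=\operatorname{var}G(V_1,\dots,V_m)<\infty$. Let $\mathcal U$ be the average of $G(V_I)$ over all $m$-subsets $I$ of $[n]$. Then*
$$\operatorname{var}\mathcal U\le v/k,\qquad\mathbb E\big[(\mathcal U-\mathbb E\,\mathcal U-\hat{\mathcal U})^2\big]\le v/k^2.$$

An observation typically reaches the top of a block when $V_j$ is of order $1/m$. We therefore view the projected kernel on that scale:
$$f_m(x)=\begin{cases}\mathbb E\big[\overline K_m\big(Z_1,\dots,Z_{m-1},h_\gamma(m/x)\big)\big],&0<x<m,\\ 0,&x\ge m.\end{cases}$$
Write $\|\cdot\|$ for the norm of $L^2(0,\infty)$.

**Proposition 2.3.** *Under Condition 1, the functions $f$ and $f_m$, $m>q$, are defined almost everywhere and belong to $L^2(0,\infty)$. Moreover, $\|f_m-f\|\to0$ as $m\to\infty$.*

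The propositions are proved in Appendices B and C.

*Proof of Theorem 2.1.* By Lemma A.1, each $K_m(Z_I)$ has mean $\theta$ and variance $\tau^2$. The conditional expectation of $\overline K_m(Z_I)$ given $V_j$ is $f_m(mV_j)$ if $j\in I$, and zero otherwise. A fraction $1/k$ of the blocks contains $j$, so Proposition 2.2 gives
$$\sqrt k\,\big(U_{n,Z}^m-\theta\big)=\sum_{j=1}^n\eta_{n,j}+r_n,\qquad\eta_{n,j}=\frac{f_m(mV_j)}{\sqrt k},\qquad\mathbb E[r_n^2]\le\frac{\tau^2}k\to0.$$

For each $n$, the $\eta_{n,j}$ are i.i.d. and centered. Since $mV_j$ has density $1/m$ on $(0,m)$ and $n=km$, Proposition 2.3 yields
$$\sum_{j=1}^n\mathbb E[\eta_{n,j}^2]=\|f_m\|^2\to\|f\|^2=\sigma_K^2(\gamma).$$
For real $a,b$ and $c>0$, we have $a^2\mathbf 1\{|a|>c\}\le4(a-b)^2+4b^2\mathbf 1\{|b|>c/2\}$, as is seen by separating the cases $|b|\le|a|/2$ and $|b|>|a|/2$. Hence, for every $\varepsilon>0$,
$$\sum_{j=1}^n\mathbb E\big[\eta_{n,j}^2\mathbf 1\{|\eta_{n,j}|>\varepsilon\}\big]=\int_{\{|f_m|>\varepsilon\sqrt k\}}f_m^2\le4\|f_m-f\|^2+4\int_{\{|f|>\varepsilon\sqrt k/2\}}f^2\to0.$$
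The last two displays are the hypotheses of the Lindeberg–Feller theorem [8, Proposition 2.27], so $\sum_j\eta_{n,j}\xrightarrow{d}N(0,\sigma_K^2(\gamma))$. Since $r_n\to0$ in probability, the theorem follows. ∎

## 3. Asymptotic theory: samples in a domain of attraction

### 3.1. Conditions and general result

The passage to general $F$ is the one in [5]. With the tail quantile function $U(y)=\inf\{x:F(x)\ge1-1/y\}$, $y>1$, we realize the sample as $X_i=U(1/V_i)$. This couples it with $Z_i=h_\gamma(1/V_i)$. The next three conditions are those of [5].

**Condition 3.** The function $U$ has two derivatives, and $A(t)=tU''(t)/U'(t)-\gamma+1$ tends to zero as $t\to\infty$, with eventually constant sign. Its absolute value is regularly varying with index $\rho<0$.

**Condition 4.** For some $\lambda\in\mathbb R$, we have $\sqrt k\,A(m)\to\lambda$.

**Condition 5.** For some $B_K\in\mathbb R$, we have $(U_n^m-U_{n,Z}^m)/A(m)\to B_K$ in probability.

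**Theorem 3.1.** *Let $F$ satisfy (1.2). Under Conditions 1–5,*
$$\sqrt k\,\big(U_n^m-\theta\big)\xrightarrow{d}N\big(\lambda B_K,\sigma_K^2(\gamma)\big),\qquad n\to\infty.$$

*Proof.* In the identity
$$\sqrt k\,(U_n^m-\theta)=\sqrt k\,A(m)\cdot\frac{U_n^m-U_{n,Z}^m}{A(m)}+\sqrt k\,(U_{n,Z}^m-\theta),$$
the first term on the right tends to $\lambda B_K$ in probability by Conditions 4 and 5. Apply Theorem 2.1 and Slutsky's lemma. ∎

### 3.2. The bias when $q=3$

Let $q=3$ and let $F$ be continuous. On $x_1>x_2>x_3$, a location-scale invariant kernel has the form
$$K=g\circ\ell,\qquad\ell(x_1,x_2,x_3)=\ln\frac{x_1-x_2}{x_2-x_3}.$$
For such kernels, [5, Theorem 3.2] verifies Condition 5 under the following assumptions, except that a moment of order above two is required there in Condition 7.

**Condition 6.** The function $g$ is continuously differentiable. Either (a) $g'$ is monotone and, for some $\epsilon>0$,
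$$\limsup_{m\to\infty}\mathbb E\big[|g'(\ell(X_{m:m},X_{m-1:m},X_{m-2:m}))|^{2+\epsilon}\big]<\infty,$$
or (b) $g'$ is bounded.

**Condition 7.** For some $a>0$, we have $\mathbb E[K_m(X_1,\dots,X_m)^2]=O(m^a)$.

Let $Y_1>Y_2$ be the ordered values of two independent standard Pareto variables. Write $\dot K_j$ for the partial derivatives of $K$, and put $H_{\gamma,\rho}(y)=\int_1^y s^{\gamma-1}h_\rho(s)\,ds$.

**Theorem 3.2.** *In this setting, Conditions 1–3, 6 and 7 imply Condition 5 with*
$$B_K=\mathbb E[S_3^{-\rho}]\;\mathbb E\Big[\sum_{j=1}^2\dot K_j\big(h_\gamma(Y_1),h_\gamma(Y_2),0\big)H_{\gamma,\rho}(Y_j)\Big].\tag{3.1}$$
*If Condition 4 holds too, then Theorem 3.1 applies with this constant.*

## 4. Discussion and open problems

The argument in [5, Appendix C] invokes continuity of $K$ and positivity of $\sigma_K^2(\gamma)$, although neither is a hypothesis of the main theorem. Our proof uses neither.

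Positivity can in fact fail. Take $\gamma=-1$, so that the $Z_i$ are uniform, and let $q=4$ and
$$K(x_1,x_2,x_3,x_4)=\Big(\frac{x_2-x_4}{x_1-x_4}-\frac12\Big)\Big(\frac{x_3-x_4}{x_1-x_4}-\frac12\Big),$$
with $K=0$ if $x_1=x_4$. This kernel is bounded, location-scale invariant and not constant. Given the indices and values of the maximum and minimum of $Z_1,\dots,Z_4$, the other two observations are independent and uniform between them. Conditioning also on $Z_4$ leaves at least one of these two free, and its factor has mean zero. Thus $\mathbb E[K_4(Z_1,\dots,Z_4)\mid Z_4]=0$. It follows that $\theta=0$, that the function $\varphi$ in Appendix C vanishes almost everywhere, and that $\sigma_K^2(-1)=0$.

Independence of the observations enters both Lemma A.1 and Proposition 2.2. Our method therefore does not settle the extension to weakly dependent data proposed in [5].

## Appendix A: A preliminary distributional representation

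For any number $r\ge q$ of positive arguments, define
$$L(v_1,\dots,v_r)=\overline K_r\big(h_\gamma(1/v_1),\dots,h_\gamma(1/v_r)\big).$$
This function is symmetric and depends only on its $q$ smallest arguments. It is also unchanged when all arguments are multiplied by the same $t>0$, because $K$ is location-scale invariant and
$$h_\gamma\big(1/(tv)\big)=h_\gamma(1/t)+t^{-\gamma}h_\gamma(1/v).$$

Let $W=(W_1,\dots,W_{q-1})$ consist of independent uniform variables on $(0,1)$, independent of the $V_i$ and of $S_q$. By Condition 1, $L(W,1)$ has mean zero and variance $\tau^2$. The next lemma expresses the classical threshold stability of the GP law, which is also the starting point of [5].

**Lemma A.1.** *For $r\ge q$ and $u>0$,*
$$L(V_1,\dots,V_r)\overset d=L(W,1),\qquad L(V_1,\dots,V_r,u)\overset d=L(W,1,u/V_{q:r}).$$

*Proof.* The ordered uniform sample has constant density on its support. So, given $V_{q:r}=t$, the $q-1$ smaller order statistics are distributed as the ordered coordinates of $tW$. In both identities, discard the $V_i$ exceeding $t$ and divide the remaining arguments by $t$. ∎

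## Appendix B: Proof of Proposition 2.2

Let $E_j$ be the operator that integrates out $V_j$. On square-integrable functions of $V_1,\dots,V_n$, the $E_j$ are commuting orthogonal projections. Hence the operators
$$P_J=\prod_{j\in J}(\mathrm{Id}-E_j)\prod_{j\notin J}E_j,\qquad J\subset[n],$$
are mutually orthogonal projections that sum to the identity. This is the ANOVA decomposition [3]. Note that $P_\varnothing\,\mathcal U=\mathbb E\,\mathcal U$ and $\sum_jP_{\{j\}}\mathcal U=\hat{\mathcal U}$.

Write $\operatorname{ave}_I$ for the average over the $m$-subsets of $[n]$. The fraction of them containing a given $J$ is
$$\operatorname{ave}_I\mathbf 1\{J\subset I\}=\prod_{i=0}^{|J|-1}\frac{m-i}{n-i}\le k^{-|J|}.$$
Since $E_jG(V_I)=G(V_I)$ for $j\notin I$, we have $P_JG(V_I)=0$ unless $J\subset I$. By the Cauchy–Schwarz inequality,
$$(P_J\,\mathcal U)^2=\big(\operatorname{ave}_I\mathbf 1\{J\subset I\}\,P_JG(V_I)\big)^2\le k^{-|J|}\operatorname{ave}_I\big(P_JG(V_I)\big)^2.$$
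For $d\ge1$, take expectations and sum over $|J|\ge d$:
$$\sum_{|J|\ge d}\mathbb E\big[(P_J\,\mathcal U)^2\big]\le k^{-d}\operatorname{ave}_I\sum_{J\ne\varnothing}\mathbb E\big[(P_JG(V_I))^2\big]=k^{-d}v.$$
By orthogonality, the cases $d=1$ and $d=2$ are the two claims. ∎

## Appendix C: Proof of Proposition 2.3

**Step 1: a scale mixture.** Put $\varphi(w)=\mathbb E[L(W,1,w)]$ for $w>0$. If $w\ge1$, then $L(W,1,w)=L(W,1)$, so $\varphi(w)=0$. If $w<1$, then $L(W,1,w)=L(W,w)$. By Lemma A.1 with $r=q$ and Jensen's inequality, $\varphi$ is defined almost everywhere and
$$\|\varphi\|^2\le\mathbb E[L(V_1,\dots,V_q)^2]=\tau^2.\tag{C.1}$$

For $m>q$, let $T_m=mV_{q:m-1}$. As $V_{q:m-1}$ has the $\mathrm{Beta}(q,m-q)$ law, $\mathbb E\,T_m=q=\mathbb E\,S_q$. For almost every $x>0$,
$$f_m(x)=\mathbb E[\varphi(x/T_m)],\qquad f(x)=\mathbb E[\varphi(x/S_q)].\tag{C.2}$$
Indeed, (2.1) reads $f(x)=\mathbb E[L(W,1,x/S_q)]$. For $x<m$, Lemma A.1 with $r=m-1$ and $u=x/m$ gives $f_m(x)=\mathbb E[L(W,1,x/T_m)]$, and for $x\ge m$ both sides vanish. Integrating over $W$ first yields (C.2).

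These expectations converge absolutely for almost every $x$. For $T=T_m$ or $T=S_q$, the integrand equals $L(W,1)$ on $\{T\le x\}$, while
$$\int_0^\infty\mathbb E\big[|L(W,1,x/T)|\,\mathbf 1\{T>x\}\big]\,dx=\mathbb E[T]\;\mathbb E|L(V_1,\dots,V_q)|<\infty.$$

**Step 2: convergence.** The density of $T_m$ is
$$p_m(t)=\frac{(m-1)\cdots(m-q)}{m^q}\,\frac{t^{q-1}}{(q-1)!}\Big(1-\frac tm\Big)^{m-q-1}\mathbf 1\{0<t<m\}.$$
It converges pointwise to the density $p$ of $S_q$, so $\int|p_m-p|\to0$ by Scheffé's lemma.

Let $\psi$ be integrable on $(0,\infty)$. Apply the Cauchy–Schwarz inequality with respect to $|\psi(t)|\,dt$, and then use $\int_0^\infty\varphi(x/t)^2\,dx=t\|\varphi\|^2$ and (C.1). This gives
$$\int_0^\infty\Big(\int_0^\infty|\varphi(x/t)\,\psi(t)|\,dt\Big)^2dx\le\tau^2\int_0^\infty|\psi(t)|\,dt\int_0^\infty t\,|\psi(t)|\,dt,$$
a form of Young's inequality for multiplicative convolution. In view of (C.2), the choices $\psi=p$ and $\psi=p_m$ show that $\|f\|^2$ and $\|f_m\|^2$ are at most $q\tau^2$. Since $\int t\,|p_m(t)-p(t)|\,dt\le2q$, the choice $\psi=p_m-p$ gives
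$$\|f_m-f\|^2\le2q\tau^2\int_0^\infty|p_m(t)-p(t)|\,dt\to0.\qquad∎$$

## Appendix D: Proof of Theorem 3.2

As in [5, Appendix D], we use the mean value theorem and split according to the size of the third largest observation. The saving comes from expanding the scalar $\ell$ instead of the three arguments of $K$.

By Condition 3 and Potter's bounds [1, Proposition B.1.9], there is $t_0>1$ such that, on $[t_0,\infty)$, the derivative $U'$ is positive, $A$ has constant sign, and
$$|A(s)/A(t)|\le2\max\{1,(t/s)^{2|\rho|}\},\qquad s,t\ge t_0.\tag{D.1}$$

**Step 1: the log-ratio of spacings.** Put $Y_3=1$ and
$$R=\ell\big(h_\gamma(Y_1),h_\gamma(Y_2),0\big),\qquad R(t)=\ell\big(U(tY_1),U(tY_2),U(t)\big).$$
For $t\ge t_0$ and $s\ge1$, the function $s\mapsto\ln\{s^{1-\gamma}U'(ts)\}$ has the bounded derivative $A(ts)/s$. Therefore
$$\frac{U'(ts)}{U'(t)}=s^{\gamma-1}e^{D_t(s)},\qquad D_t(s)=\int_1^sA(tu)\,\frac{du}u.$$
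By (D.1), $|D_t(s)|\le2|A(t)|\ln s$. By dominated convergence, $D_t(s)/A(t)\to h_\rho(s)$ as $t\to\infty$.

For $j=1,2$, let $\nu_j$ be the probability measure on $(Y_{j+1},Y_j)$ with density proportional to $s^{\gamma-1}$. Writing each spacing as an integral of $U'$ gives
$$R(t)-R=\ln\int e^{D_t}\,d\nu_1-\ln\int e^{D_t}\,d\nu_2.$$
For fixed $Y_1,Y_2$, the $j$th logarithm equals $\int D_t\,d\nu_j+O(A(t)^2)$. Consequently, for $t\ge t_0$ and as $t\to\infty$, respectively,
$$\Big|\frac{R(t)-R}{A(t)}\Big|\le4\ln Y_1,\qquad\frac{R(t)-R}{A(t)}\to\Delta,\tag{D.2}$$
where
$$\Delta=\int h_\rho\,d\nu_1-\int h_\rho\,d\nu_2=\frac{H_{\gamma,\rho}(Y_1)-H_{\gamma,\rho}(Y_2)}{h_\gamma(Y_1)-h_\gamma(Y_2)}-\frac{H_{\gamma,\rho}(Y_2)}{h_\gamma(Y_2)}.$$
By the chain rule, $g'(R)\Delta$ is the sum inside the second expectation in (3.1).

**Step 2: splitting the kernel.** The ratio in Condition 5 is the U-statistic with kernel
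$$\xi_m=\frac{K_m(X_1,\dots,X_m)-K_m(Z_1,\dots,Z_m)}{A(m)}.$$
Put $M_m=1/V_{3:m}$, $\xi_m'=\xi_m\mathbf 1\{M_m\ge t_0\}$ and $\xi_m''=\xi_m-\xi_m'$. Both parts are symmetric functions of $V_1,\dots,V_m$.

The probability $\mathbb P(M_m<t_0)=\mathbb P(\mathrm{Bin}(m,1/t_0)\le2)$ decays exponentially. By Conditions 1 and 7, Lemma A.1 and (D.1), $\mathbb E[\xi_m^2]$ grows at most polynomially. The Cauchy–Schwarz inequality gives $\mathbb E|\xi_m''|\to0$, so the U-statistic with kernel $\xi_m''$ tends to zero in $L^1$.

By the first bound in Proposition 2.2, it now suffices to prove that $\mathbb E[\xi_m']\to B_K$ and $\mathbb E[(\xi_m')^2]=O(1)$.

**Step 3: the moments of $\xi_m'$.** As in the proof of Lemma A.1, the pair $(V_{3:m}/V_{1:m},V_{3:m}/V_{2:m})$ is independent of $M_m$ and distributed as $(Y_1,Y_2)$. Only the law of $\xi_m'$ matters, so we may take
$$\xi_m=\frac{g(R(M_m))-g(R)}{A(m)},\qquad M_m=\frac{S_{m+1}}{S_3},$$
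where the $S_j$ are partial sums of independent unit exponential variables, independent of $(Y_1,Y_2)$. On $\{M_m\ge t_0\}$, the mean value theorem gives a point $R_m^*$ between $R$ and $R(M_m)$ with
$$\xi_m'=g'(R_m^*)\cdot\frac{R(M_m)-R}{A(M_m)}\cdot\frac{A(M_m)}{A(m)}.$$
Almost surely, $m/M_m\to S_3$. By (D.2) and the locally uniform convergence $A(mx)/A(m)\to x^\rho$, we get $\xi_m'\to g'(R)\,\Delta\,S_3^{-\rho}$ almost surely.

For $m\ge t_0$, on the same event, (D.1) and (D.2) give
$$|\xi_m'|\le8\,|g'(R_m^*)|\cdot\ln Y_1\cdot\max\{1,(m/M_m)^{2|\rho|}\}.$$
The last two factors are bounded in $L^j$ for every positive integer $j$, since $\ln Y_1$ has an exponential tail and $\mathbb E[(mV_{3:m})^j]\le(j+2)!$. The factor $|g'(R_m^*)|$ is bounded under Condition 6(b). Under Condition 6(a), it is at most $|g'(R(M_m))|+|g'(R)|$. Both terms are bounded in $L^{2+\epsilon}$ for large $m$, the first by assumption and the second by Fatou's lemma.

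By Hölder's inequality, $\mathbb E[(\xi_m')^2]=O(1)$. The resulting uniform integrability gives $\mathbb E[\xi_m']\to\mathbb E[S_3^{-\rho}]\,\mathbb E[g'(R)\Delta]=B_K$. ∎
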